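# The Löwenheim number of Härtig's logic and the first weakly inaccessible cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if the Löwenheim number of the logic with the Härtig quantifier is below the first weakly inaccessible cardinal, then there is an inner model with a Woodin cardinal. This answers a question of Väänänen and Welch, who obtained measurable cardinals from the same hypothesis.

We also show that, if there is no inner model with a Woodin cardinal, then any regular cardinal which is turned into a singular cardinal by set forcing is weakly Mahlo.

**Contents**

1. Löwenheim numbers and cardinal-correct models
2. Local squares and clubs of singular cardinals
3. Transfer of weak covering between mice
4. Regularity in Härtig's logic

## 1. Löwenheim numbers and cardinal-correct models

Let $\mathcal L(I)$ be first-order logic with the *Härtig quantifier*: $Ixy\,\varphi(x)\,\psi(y)$ says that $\varphi$ and $\psi$ define sets of the same cardinality. Its *Löwenheim number* is
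$$\ell_I:=\min\{\kappa:\text{every satisfiable }\mathcal L(I)\text{-sentence has a model of size}\le\kappa\}.$$

We write $\delta_0$ for the first weakly inaccessible cardinal. An inequality involving $\delta_0$ includes the assertion that it exists.

Väänänen [17] asked whether $\ell_I<\delta_0$ is possible, and showed that it fails in generic extensions of $L$ and of $L^\mu$. The consistency was proved about thirty years later.

**Theorem 1.1** (Magidor and Väänänen [12]). *If a supercompact cardinal is consistent, then so is $\ell_I<\delta_0$.* ∎

The best lower bound known to us is the following, where $K$ is the core model.

**Theorem 1.2** (Väänänen and Welch [18]). *Assume $\ell_I<\delta_0$, and that no inner model has a cardinal which is strong up to a larger fixed point of the $\aleph$-function. Then the measurable cardinals of $K$ below $\ell_I$ have order type $\ell_I$, and $\delta_0^{+K}=\delta_0^+$.* ∎

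Question 1 of [18] asks whether this bound can be improved. We raise it to a Woodin cardinal, which lies well beyond the smallness assumption of Theorem 1.2.

**Theorem 1.3.** *If $\delta_0$ exists and there is no inner model with a Woodin cardinal, then $\ell_I>\delta_0$.*

A transitive model is *cardinal-correct* if all its cardinals are cardinals of $V$. Such models are $\mathcal L(I)$-truthful in the terminology of Fuchino and Sakai [5]. We have to show that a suitable truthful model cannot mistake a singular cardinal for its first weakly inaccessible.

The method comes from [5, Section 4], which treats stationary logic. There, a model computes the global square of $L$ correctly because the square is locally defined. If the height of the model were singular in $L$, one more member of the square sequence would cohere with those inside the model, contradicting truthfulness about stationarity.

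A cardinal-correct model may be wrong about stationarity. It is right about $\delta^+$, however. If it is wrong about the regularity of $\delta$, we use square sequences below $\delta$, and their locality, to thread the square sequence on $\delta^+$ (Section 2). This needs weak covering at $\delta$ for the core model of the given model, which is obtained in Section 3. Theorem 1.3 is proved in Section 4.

Premice are those of Mitchell and Steel [13], [16]. *Iterable* means iterable for finite stacks of normal trees of any set length. For a premouse $Q$ with extender sequence $E$, we write $o(Q)$ for its height and put $Q_\tau:=\langle J^E_\tau,\in,E{\restriction}\tau\rangle$. If $c$ is the largest cardinal of $Q$, then $c^{+Q}$ means $o(Q)$. Cardinalities, cofinalities and successors without a superscript are computed in $V$.

**Theorem 1.4** (Jensen and Steel [10]). *Assume that there is no inner model with a Woodin cardinal. Then $K$ is an iterable 1-small proper class premouse satisfying* ZFC, *and*

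$$\text{every successor cardinal }\lambda\ge\omega_2\text{ of }K\text{ satisfies }\operatorname{cf}(\lambda)=|\lambda|.\tag{1.1}$$

*In particular, $c^{+K}=c^+$ for every singular cardinal $c$. All this remains true, with the same $K$, in every set-generic extension.* ∎

## 2. Local squares and clubs of singular cardinals

Let $Q$ be a passive premouse satisfying $\mathrm{ZFC}^-$. For a cardinal $c$ of $Q$, put
$$T_c:=\{\tau\in(c,c^{+Q}):Q_\tau\models\mathrm{ZFC}^-+\text{“}c\text{ is the largest cardinal”}\}.$$
Given a formula $\psi$, we call $Q$ *$K$-like* if, for every uncountable limit cardinal $c$ of $Q$ with $c^{+Q}\in Q$, there is $\langle C_\tau:\tau\in T_c\rangle\in Q$ such that the following hold.

**(I)** (Condensation) Suppose that $d>c$ is a cardinal of $Q$ and $N$ is a passive proper initial segment of $Q$ with $\rho_\omega(N)=d<o(N)$. If $\pi:\bar N\to N$ is an elementary embedding in $Q$ with $\bar N$ transitive, critical point $c$, and $\pi(c)=d$, then $\bar N$ is an initial segment of $Q$.

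**(II)** $C_\tau\subseteq T_c$ is a closed subset of $\tau$ of order type $\le c$. It is unbounded in $\tau$ if $\operatorname{cf}^Q(\tau)>\omega$.

**(III)** (Coherence) If $\sigma\in C_\tau$, then $C_\sigma=C_\tau\cap\sigma$.

**(IV)** (Locality) If $\tau<\tau'$ are in $T_c$ and $\sigma<\tau$, then $\sigma\in C_\tau$ if and only if $Q_{\tau'}\models\psi(\sigma,\tau)$.

These are first-order properties of $Q$.

**Theorem 2.1** (Mitchell and Steel [13], Schimmerling and Zeman [14]). *There is a formula $\psi$ such that, if there is no inner model with a Woodin cardinal, $K_\Omega$ is $K$-like for every regular uncountable $\Omega$.* ∎

We fix this $\psi$, and explain how the statement is read off from the sources. (I) is a case of the condensation theorem [16, Theorem 5.1]. The second alternative of that theorem is excluded because no extender is indexed at a cardinal.

(II)–(IV) describe the locally defined $\square'_c$-sequence constructed in [14]. There, $C_\tau$ is a subset of $\{\sigma:K_\sigma\prec K_\tau\}$ defined uniformly from the level collapsing $\tau$, which gives (IV). The construction is presented on a club of elementary levels. That restriction serves only to ensure that the ordinals involved lie in $T_c$ and index no extender in Jensen's indexing. Such an extender would be superstrong, so for $K$ the construction applies on all of $T_c$. The passage between the two indexings is by Fuchs [6]; the levels in $T_c$ have the same universes and interdefinable extender sequences.

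**Lemma 2.2.** *Let $Q$ be $K$-like, and let $c<d$ be uncountable limit cardinals of $Q$. If $\eta\in T_d$, $X\prec Q_\eta$ and $X\cap d=c$, then the transitive collapse of $X$ is $Q_\tau$ for some $\tau\le c^{+Q}$.*

**Proof.** The passive levels $N\in X$ with $\rho_\omega(N)=d<o(N)$ are cofinal in $X$. For each of them, $X$ contains a surjection $e:d\to N$, so $X\cap N=e[c]\in Q$. By (I), the collapse of $X\cap N$ is an initial segment of $Q$, of size $c$ in $Q$. The collapse of $X$ is the union of these segments. ∎

For functions on a regular cardinal $\rho$, the relations $<^*$, $\le^*$, $=^*$ are taken modulo bounded sets. We need the following case of Shelah's theorem on exact upper bounds.

**Theorem 2.3** (Shelah, see [1, Theorem 2.15]). *Let $\lambda>\rho^+$ be regular, and let $\langle F_\eta:\eta<\lambda\rangle$ be a $<^*$-increasing sequence of functions from $\rho$ to ordinals. Suppose that every unbounded subset of $\lambda$ has a subset $Y$ of order type $\rho^+$ such that, for all large $i$, the map $\eta\mapsto F_\eta(i)$ is strictly increasing on $Y$. Then there is $g$ such that:*

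1. *$F_\eta<^*g$ for all $\eta$;*
2. *every $h<^*g$ satisfies $h<^*F_\eta$ for some $\eta$;*
3. *$\operatorname{cf}(g(i))>\rho$ for all large $i$.* ∎

**Proposition 2.4.** *Let $Q$ be $K$-like with extender sequence $E$. Let $\delta$ be a singular cardinal with $\delta^{+Q}=\delta^+<o(Q)$, and let $C$ be a closed unbounded subset of $\delta$ consisting of infinite cardinals of $Q$. Suppose that $\delta$ is regular in $L_{\delta^+}[E,C]$. Then some limit point $c<\delta$ of $C$ is regular in $L_{c^{+Q}}[E,C\cap c]$.*

The proof uses a pseudo-Prikry sequence, as found by Gitik [7] and by Džamonja and Shelah [4]; we prove the version we need. Functions derived from hulls of levels of a mouse, like the $F_\eta$ below, also occur in [9] and [2].

**Proof.** Suppose not. For each limit point $c<\delta$ of $C$, fix $\beta(c)<c^{+Q}$ such that $c$ is singular in $L_{\beta(c)}[E,C\cap c]$.

Let $N_\eta:=L_\eta[E,C]$, with predicates for $E$ and $C$, and let $N:=N_{\delta^+}$. Then $N\models\mathrm{ZFC}^-$, it has definable Skolem functions, and $Q_{\delta^+}$ is definable in it. In $N$, the cardinal $\delta$ is regular and every set has size at most $\delta$. Put
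$$\Gamma:=\{\eta\in(\delta,\delta^+):N_\eta\prec N\}.$$
This is a club in $\delta^+$, and $\Gamma\subseteq T_\delta$. For $\eta\in\Gamma$ and $c<\delta$, define
$$X_{\eta,c}:=\operatorname{Hull}^N(c\cup\{\eta\})\cap N_\eta,\qquad D_\eta:=\{c\in\operatorname{Lim}(C)\cap\delta:X_{\eta,c}\cap\delta=c\}.$$
The sequence $\langle X_{\eta,c}:c<\delta\rangle$ can be computed from $N_{\eta'}$ for any larger $\eta'\in\Gamma$, so it belongs to $N$. There it is a continuous chain of elementary submodels of $N_\eta$ of size $<\delta$, with union $N_\eta$. Hence $D_\eta$ is closed and unbounded in $\delta$.

For $c\in D_\eta$, put $f_\eta(c):=\operatorname{otp}(X_{\eta,c}\cap\eta)$. By Lemma 2.2, $X_{\eta,c}\cap Q_\eta$ collapses to $Q_{f_\eta(c)}$. Therefore $X_{\eta,c}$ collapses to $L_{f_\eta(c)}[E,C\cap c]$, in which $c$ is regular. Thus
$$f_\eta(c)<\beta(c)\quad\text{and}\quad f_\eta(c)\in T_c.\tag{2.1}$$

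Suppose $c\in D_\eta$ and $\zeta\in\Gamma\cap X_{\eta,c}$. The hull of $c\cup\{\zeta\}$ is contained in that of $c\cup\{\eta\}$, and both contain the least surjection $e:\delta\to N_\zeta$. It follows that
$$c\in D_\zeta\quad\text{and}\quad X_{\zeta,c}=e[c]=X_{\eta,c}\cap N_\zeta.\tag{2.2}$$
So the collapse of $X_{\eta,c}$ sends $\zeta$ to $f_\zeta(c)$, and
$$f_\zeta(c)<f_\eta(c),\qquad Q_{f_\zeta(c)}\prec Q_{f_\eta(c)}.\tag{2.3}$$

Let $\rho:=\operatorname{cf}(\delta)$, and fix an increasing sequence $\langle\delta(i):i<\rho\rangle$ cofinal in $\delta$. Call $Y\subseteq\Gamma$ *tied* if it has order type $\rho^+$ and $Y\subseteq X_{\eta^*,c^*}$ for some $\eta^*\in\Gamma$ and $c^*\in D_{\eta^*}$. Each $N_{\eta^*}$ is a union of $\rho$ such hulls. So every subset of $\Gamma$ of order type $\rho^+$ has a tied subset.

**Claim 2.4.1.** *Let $\langle u_\eta:\eta\in\Gamma\rangle$ be a $\le^*$-decreasing sequence of functions from $\rho$ to ordinals. Suppose that for every tied $Y$ and all large $i$, the map $\eta\mapsto u_\eta(i)$ is non-increasing on $Y$. Then the sequence is eventually constant modulo $=^*$.*

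⊢ Otherwise there is a tied $Y$ on which the $u_\eta$ are pairwise distinct modulo $=^*$. For each large $i$, the value $u_\eta(i)$ is constant on a final segment of $Y$. There are only $\rho$ coordinates, so one final segment works for all of them. This is a contradiction. ⊣

**Claim 2.4.2.** *There is a non-decreasing sequence $\langle c_i:i<\rho\rangle$ cofinal in $\delta$ such that, for each $\eta\in\Gamma$, we have $c_i\in D_\eta$ for all large $i$.*

⊢ Put $u_\eta(i):=\sup(D_\eta\cap\delta(i))$. This belongs to $D_\eta$ for all large $i$.

If $c^*\in D_\eta$ and $\zeta\in\Gamma\cap X_{\eta,c^*}$, then $D_\eta\setminus c^*\subseteq D_\zeta$ by (2.2). Hence $u_\eta(i)\le u_\zeta(i)$ whenever $\delta(i)>c^*$. Again by (2.2), a single $c^*$ works for all pairs from a tied set. Claim 2.4.1 gives $\eta_0$ with $u_\eta=^*u_{\eta_0}$ for all $\eta\ge\eta_0$. Take $c_i:=u_{\eta_0}(i)$. ⊣

Put $F_\eta(i):=f_\eta(c_i)$ if $c_i\in D_\eta$, and $F_\eta(i):=0$ otherwise. By (2.3), these functions are $<^*$-increasing. If $Y$ is tied by $\eta^*,c^*$, then for every $i$ with $c_i\in D_{\eta^*}\setminus c^*$,
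$$\langle Q_{F_\eta(i)}:\eta\in Y\cup\{\eta^*\}\rangle\text{ is a strictly increasing elementary chain.}\tag{2.4}$$
So Theorem 2.3 applies. Let $g$ be the resulting function.

By (2.1), $i\mapsto\beta(c_i)$ is an upper bound of the $F_\eta$. By Theorem 2.3(2), it follows that
$$g(i)\le\beta(c_i)<c_i^{+Q}\quad\text{for all large }i.$$

**Claim 2.4.3.** *$g(i)\in T_{c_i}$ for all large $i$.*

⊢ When $c_i\in D_\eta$ and $F_\eta(i)<g(i)$, put
$$n_\eta(i):=\sup\{n<\omega:Q_{F_\eta(i)}\prec_{\Sigma_n}Q_{g(i)}\}.$$
Otherwise put $n_\eta(i):=0$. By (2.3), (2.4) and Claim 2.4.1, there is $\eta_1$ with $n_\eta=^*n_{\eta_1}$ for all $\eta\ge\eta_1$. It suffices to show that $n_{\eta_1}(i)=\omega$ for all large $i$.

Suppose that $n_{\eta_1}(i)$ is finite for unboundedly many $i$. For each such $i$, there is a $\Pi_{n_{\eta_1}(i)}$-formula $\varphi_i(x)$ with parameters in $Q_{F_{\eta_1}(i)}$ such that $\exists x\,\varphi_i$ holds in $Q_{g(i)}$ and fails in $Q_{F_{\eta_1}(i)}$. Choose $h(i)<g(i)$ with a witness in $Q_{h(i)}$, and put $h(i):=0$ at the other coordinates.

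Take $\eta>\eta_1$ with $h<^*F_\eta$. For a sufficiently large $i$ as above, $n_\eta(i)=n_{\eta_1}(i)$, so the witness satisfies $\varphi_i$ in $Q_{F_\eta(i)}$. This contradicts $Q_{F_{\eta_1}(i)}\prec Q_{F_\eta(i)}$. ⊣

For all large $i$, the ordinal $g(i)$ has uncountable cofinality, so $C_{g(i)}$ is a club in $g(i)$ by (II). For $\zeta\in\Gamma$ and large $i$, put
$$h_\zeta(i):=\min\bigl(C_{g(i)}\setminus F_\zeta(i)\bigr).$$
Since $h_\zeta<^*g$, we can choose $\zeta'>\zeta$ in $\Gamma$ with $h_\zeta<^*F_{\zeta'}$. Let $\Delta$ be the set of limit points $\eta<\delta^+$ of $\Gamma$ which have cofinality $\rho^+$ and are closed under $\zeta\mapsto\zeta'$. It is unbounded in $\delta^+$.

**Claim 2.4.4.** *If $\eta\in\Delta$, then $F_\eta(i)\in C_{g(i)}$ for all large $i$.*

⊢ For each $\zeta\in\Gamma\cap\eta$, the following hold for all large $i$:
$$c_i\in D_\eta,\qquad\zeta,\zeta'\in X_{\eta,c_i},\qquad F_\zeta(i)\le h_\zeta(i)<F_{\zeta'}(i)<F_\eta(i)<g(i).$$
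Since $\operatorname{cf}(\eta)=\rho^+$, one threshold $i^*$ works for a cofinal set $Z$ of these $\zeta$. For $i\ge i^*$, the set $Z$ is cofinal in $X_{\eta,c_i}\cap\eta$. Hence
$$F_\eta(i)=\sup_{\zeta\in Z}F_\zeta(i)=\sup_{\zeta\in Z}h_\zeta(i),$$
and this is a limit point of $C_{g(i)}$ below $g(i)$. ⊣

Now let $\zeta<\eta$ be in $\Delta$, and take $\theta\in\Gamma$ above $\eta$. For a large $i$ we have $c_i\in D_\theta$ and $\zeta,\eta\in X_{\theta,c_i}$. By Claim 2.4.4 and (III),
$$F_\zeta(i)\in C_{g(i)}\cap F_\eta(i)=C_{F_\eta(i)}.$$
By (IV), $Q_{F_\theta(i)}\models\psi(F_\zeta(i),F_\eta(i))$. Applying the inverse of the collapse of $X_{\theta,c_i}$, we get $Q_\theta\models\psi(\zeta,\eta)$. That is, $\zeta\in C_\eta$.

Thus $\Delta\cap\eta\subseteq C_\eta$ for every $\eta\in\Delta$. Choosing $\eta$ with $\operatorname{otp}(\Delta\cap\eta)>\delta$ contradicts (II). ∎

**Theorem 2.5.** *Let $Q$ be $K$-like with extender sequence $E$. Let $\delta$ be a singular cardinal with $\delta^+<o(Q)$, and let $C$ be a closed unbounded subset of $\delta$ consisting of singular cardinals. If $c^{+Q}=c^+$ for all $c\in C\cup\{\delta\}$, then $\delta$ is singular in $L_{\delta^+}[E,C]$.*

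**Proof.** If $(\delta,C)$ is a counterexample, Proposition 2.4 gives a counterexample $(c,C\cap c)$ with $c<\delta$. So there is no least one. ∎

## 3. Transfer of weak covering between mice

If a model regards $\delta$ as regular, its own covering theorem does not say that its core model computes $\delta^+$. We shall obtain this by comparison with the true core model. Such comparisons are used in [18] under the smallness assumption of Theorem 1.2. Here we have to allow extenders which overlap $\delta$.

Throughout this section, $\delta$ is a singular cardinal, and
$$\rho:=\operatorname{cf}(\delta),\qquad\nu:=\delta^{+\omega},\qquad\Omega:=\nu^+.$$
A *$\delta$-mouse* is an iterable passive premouse $S$ of height $\Omega$, with largest cardinal $\nu$, such that every successor cardinal $\lambda\ge\omega_2$ of $S$ satisfies
$$\operatorname{cf}(\lambda)=\begin{cases}|\lambda|&\text{if }|\lambda|\ne\delta,\\ \rho&\text{if }|\lambda|=\delta.\end{cases}\tag{3.1}$$
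Following [10], we call $S$ *stable* if $\operatorname{cf}^S(\nu)$ is not the critical point of a total extender on the sequence of $S$. The ultrapower in Lemma 3.1 and the argument for Lemma 3.2 also come from [10].

**Lemma 3.1.** *For every $\delta$-mouse $S$ there is a stable $\delta$-mouse $S'$ such that $\delta^{+S'}=\delta^+$ if and only if $\delta^{+S}=\delta^+$.*

**Proof.** We may assume that $S$ is not stable. Then $\kappa:=\operatorname{cf}^S(\nu)<\nu$. Let $U$ be the total measure of order zero on $\kappa$ from the sequence of $S$, let $j$ be its ultrapower map, and put $S':=\operatorname{Ult}(S,U)_\Omega$. This premouse is iterable.

By GCH in $S$, we have $j[\nu]\subseteq\nu$. Each well-ordering $w\in S$ of $\nu$ embeds into $j(w)\cap(\nu\times\nu)$. So $\nu$ is the largest cardinal of $S'$. Its cofinality there is $\kappa$, and hence $S'$ is stable.

Let $\lambda$ be a successor cardinal of $S'$. We check that $\operatorname{cf}^S(\lambda)=|\lambda|^S$ and that this is a successor cardinal of $S$. This is clear if $\lambda<\kappa$. Otherwise, working in $S$, write $\lambda=[f]_U$, where the values of $f$ are successor cardinals. On a set in $U$, the function $f$ is either constant or strictly increasing.

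If $f$ is constant with value $\lambda_0$, then $\lambda=\sup j[\lambda_0]$ has size and cofinality $\lambda_0$.

If $f$ is increasing with supremum $\mu$, then $\mu<\nu$ and $|\lambda|\le\mu^\kappa=\mu^+$. Moreover $\operatorname{cf}(\lambda)>\mu$. For $\mu=\kappa$, this holds because the ultrapower is closed under $\kappa$-sequences. For $\mu>\kappa$, it holds because $\mu$ is singular and any fewer than $\mu$ elements of $\prod_u f(u)/U$ are bounded.

It follows that (3.1) passes to $S'$. It also follows that if $S$ has no successor cardinal of cardinality $\delta$, then neither has $S'$. Finally, $\mathcal P(\delta)\cap S'\subseteq S$, so $\delta^{+S'}\le\delta^{+S}$. ∎

**Lemma 3.2.** *Any two stable $\delta$-mice coiterate to a common premouse $R$ of height $\Omega$, with no drop on either main branch.*

**Proof.** By induction on the stages below $\Omega$, each model in the coiteration is of one of two kinds. Either the branch leading to it drops and the model has size $<\Omega$, or the branch does not drop and the model has height $\Omega$.

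For the successor step, consider an extender applied without a drop to a model of the second kind. By stability and the initial segment condition, its critical point differs from the cofinality of the largest cardinal. So the ultrapower map is continuous at that cardinal, and sends it below $\Omega$.

Suppose that the coiteration reaches stage $\Omega$. The lengths of the extenders used are cardinals of the common part, and are cofinal in $\Omega$. Hence both sides move unboundedly often. On each branch to $\Omega$, the critical points eventually lie either in the iterates of a model of size $<\Omega$, or below the current image of $\nu$. In both cases, the critical points and their subsets lie in the iterates of a fixed structure of size $<\Omega$. The usual termination argument [16, Theorem 3.11] then gives compatible extenders on the two branches, which is impossible.

So the coiteration ends before $\Omega$. A last model which lies above a drop has the other last model as an initial segment, and that other side does not drop. This is impossible by cardinality. Hence neither side drops, both last models have height $\Omega$, and they are equal. ∎

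For an embedding $j$, write $j^-(\alpha):=\sup j[\alpha]$.

**Lemma 3.3.** *Let $j:S\to R$ be the map along a non-dropping branch of a normal tree on a $\delta$-mouse $S$. Let $a<\nu$ be an infinite cardinal of $S$, and put $\xi:=j^-(a)$.*

1. *If $a$ is regular in $S$, then $\xi$ is regular in $R$, and $\operatorname{cf}^R(j^-(\alpha))=\xi$ whenever $\operatorname{cf}^S(\alpha)=a$.*
2. *If $a$ is regular in $S$ and $\operatorname{cf}(\xi^{+R})>\omega$, then for club many $\alpha<\xi^{+R}$ there is an $S$-regular $a'\le a$ with $\operatorname{cf}^R(\alpha)=j^-(a')$.*
3. *$\operatorname{cf}(\xi^{+R})=\operatorname{cf}(a^{+S})$.*

**Proof.** Let $s$ be the first point on the branch which is either last, or is such that the next critical point is at least $\sup j_{0s}[a]$. Factor $j=j_1\circ j_0$ at $s$, with $j_0:S\to S'$. Then $j_1$ is the identity below $\xi=j_0^-(a)$, and $S'$ and $R$ have the same subsets of $\xi$. An extender applied at an earlier point $t$ of the branch has critical point below $j_{0t}(\mu)$ for some $\mu<a$.

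(1): If $a$ is regular, the last observation shows that $j_0$ is continuous at $a$ and at $a^{+S}$. So $\xi=j_0(a)$ is regular in $S'$, and hence in $R$. If $e:a\to\alpha$ is increasing and cofinal in $S$, then $j(e){\restriction}\xi$ is increasing and cofinal in $j^-(\alpha)$.

(2): By the same continuity, $j_0[a^{+S}]$ is cofinal in $\xi^{+R}$. Each of its limit points $\alpha<\xi^{+R}$ has the form $j_0^-(\alpha_0)$ for a limit ordinal $\alpha_0<a^{+S}$. Put $a':=\operatorname{cf}^S(\alpha_0)$. Then $S'$, and therefore $R$, contains an increasing cofinal map from $j_0^-(a')=j^-(a')$ to $\alpha$. Now apply (1) to $a'$.

(3): The generators of the extenders used before $s$ lie below $\xi$. So every ordinal below $\xi^{+R}\le j_0(a^{+S})$ has the form $j_0(f)(b)$, where $b\in[\xi]^{<\omega}$ and $f:[a]^{<\omega}\to a^{+S}$ is in $S$. Each such $f$ belongs to $S_\eta$ for some $\eta<a^{+S}$.

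Let $u(\eta)$ be the supremum of the ordinals below $\xi^{+R}$ obtained from functions $f\in S_\eta$. In $S$, these functions can be listed in a sequence of length $a$. Applying $j_0$ to the list covers the ordinals in question by a set of size $\xi$ in $S'$. Hence $u(\eta)<\xi^{+R}$. Thus $u$ is a non-decreasing cofinal map from $a^{+S}$ into $\xi^{+R}$. ∎

**Theorem 3.4.** *If $P$ and $Q$ are $\delta$-mice and $\delta^{+P}=\delta^+$, then $\delta^{+Q}=\delta^+$.*

**Proof.** By Lemma 3.1, we may assume that both are stable. Let $i:P\to R$ and $k:Q\to R$ be given by Lemma 3.2. Call $\xi$ *common* if
$$\xi=i^-(a)=k^-(b)$$
for some $P$-regular $a<\nu$ and some $Q$-regular $b<\nu$. In that case $\operatorname{cf}(a)=\operatorname{cf}(\xi)=\operatorname{cf}(b)$, and by Lemma 3.3(3),
$$\operatorname{cf}(a^{+P})=\operatorname{cf}(\xi^{+R})=\operatorname{cf}(b^{+Q}).\tag{3.2}$$

Let $\tau<\delta$ be regular and uncountable. Suppose that $\alpha$ has cofinality $\tau$ and is a limit point of both $i[\Omega]$ and $k[\Omega]$. By Lemma 3.3(1), $\operatorname{cf}^R(\alpha)$ is common and has cofinality $\tau$. (The relevant cofinalities in $P$ and $Q$ are below $\nu$, since $\operatorname{cf}(\nu)=\omega$.) Such $\alpha<\Omega$ exist. Let $\xi_\tau$ be the least common ordinal of cofinality $\tau$.

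We can also find such an $\alpha$ below $\xi_{\tau^+}$, because both ranges are cofinal in $\xi_{\tau^+}$. Hence $\xi_\tau<\xi_{\tau^+}$. It follows that
$$\operatorname{cf}(\xi_\tau^{+R})\le\tau^+.\tag{3.3}$$
Indeed, otherwise the two clubs in $\xi_\tau^{+R}$ given by Lemma 3.3(2) for $i$ and $k$ would share a point $\alpha$ of cofinality $\tau^+$. Then $\operatorname{cf}^R(\alpha)\le\xi_\tau$ would be common and of cofinality $\tau^+$, contrary to $\xi_\tau<\xi_{\tau^+}$.

Now let $\tau>\max(\rho,\omega_1)$, and write $\xi_\tau=i^-(a_\tau)=k^-(b_\tau)$ as in the definition. Both $a_\tau$ and $b_\tau$ are at least $\tau$. The second case of (3.1) does not occur in $P$. So (3.2) and (3.3) give
$$\rho<\tau\le|a_\tau^{+P}|=\operatorname{cf}(a_\tau^{+P})=\operatorname{cf}(b_\tau^{+Q})\le\tau^+.$$
In particular $\operatorname{cf}(b_\tau^{+Q})\ne\rho$, and (3.1) for $Q$ gives $|b_\tau^{+Q}|\le\tau^+$. Thus $a_\tau,b_\tau\in[\tau,\delta)$.

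Taking the supremum over $\tau<\delta$, we obtain $i^-(\delta)=k^-(\delta)$. By Lemma 3.3(3),
$$\operatorname{cf}(\delta^{+Q})=\operatorname{cf}(\delta^{+P})=\delta^+.\qquad∎$$

## 4. Regularity in Härtig's logic

Call a passive premouse satisfying $\mathrm{ZFC}^-$ *small* if it is 1-small, has a largest cardinal, and has no Woodin cardinal. If there is no inner model with a Woodin cardinal, the branches in iterations of small premice are identified by levels of $L$ built over the common part. This gives the following standard fact.

**Lemma 4.1** (Steel, see [15, §2]). *There is a $\Pi^1_2$ property $\Psi$ of countable premice such that, if there is no inner model with a Woodin cardinal, a small premouse $Q$ is iterable if and only if every countable premouse elementarily embeddable into $Q$ has $\Psi$.* ∎

Fix a finite fragment $\mathrm{ZFC}^*$ of $\mathrm{ZFC}^-$ sufficient for the basic theory of cardinals, satisfaction, relative constructibility, and ranks of well-founded relations. Let $\sigma(d)$ be the following statement:

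> $d$ is an infinite cardinal, $d^{+\omega+1}$ exists, and there is a small $K$-like premouse $Q$ of this height such that (1.1) holds with $Q$ in place of $K$, and every countable premouse elementarily embeddable into $Q$ has $\Psi$.

**Theorem 4.2.** *Assume that there is no inner model with a Woodin cardinal. For an ordinal $\delta$, the following are equivalent:*

*(a) $\delta$ is weakly inaccessible and not weakly Mahlo.*

*(b) Some cardinal-correct model $M$ of $\mathrm{ZFC}^*$ satisfies $\sigma(\delta)$ and “$\delta$ is weakly inaccessible and not weakly Mahlo”.*

**Proof.** (a) ⇒ (b): Take $M:=H(\delta^{+\omega+2})$ and $Q:=K_{\delta^{+\omega+1}}$. Then $Q$ witnesses $\sigma(\delta)$ in $M$, by Theorems 1.4 and 2.1 and Lemma 4.1.

(b) ⇒ (a): Let $Q\in M$ witness $\sigma(\delta)$, and let $E$ be its extender sequence. Then $Q$ is small and $K$-like in $V$.

**Claim 4.2.1.** *$Q$ is iterable.*

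⊢ Since $\omega_1\in M$, the Shoenfield tree for $\neg\Psi$ is in $M$. Hence so is the tree which searches for a countable premouse, an elementary embedding of it into $Q$, and a Shoenfield witness that it fails $\Psi$. This tree has no branch in $M$, so it has a rank function in $M$. It is therefore well-founded in $V$. Now apply Lemma 4.1. ⊣

**Claim 4.2.2.** *$d^{+Q}=d^+$ for every singular cardinal $d\le\delta$.*

⊢ Apply (1.1) for $Q$ inside $M$ and use cardinal-correctness. This gives $c^{+Q}=c^+$ for every cardinal $c<o(Q)$ which is singular *in $M$*. It also gives
$$\operatorname{cf}(\lambda)=\operatorname{cf}(|\lambda|)\quad\text{for every successor cardinal }\lambda\ge\omega_2\text{ of }Q.\tag{4.1}$$

Suppose that $d$ is the least counterexample to the claim. Since $d^{+\omega}$ is singular in $M$, it is the largest cardinal of $Q':=Q_{d^{+\omega+1}}$. By the minimality of $d$, the cardinality of a successor cardinal of $Q'$ is either regular or equal to $d$. So $Q'$ is a $d$-mouse, by (4.1) and Claim 4.2.1.

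By Theorem 1.4, $K_{d^{+\omega+1}}$ is a $d$-mouse which computes $d^+$ correctly. Theorem 3.4 now gives $d^{+Q}=d^+$, a contradiction. ⊣

Let $C\in M$ be a club in $\delta$ consisting of singular cardinals of $M$. These are singular cardinals of $V$, and $\delta$ is a limit cardinal of $V$.

If $\delta$ were singular, then Claim 4.2.2 and Theorem 2.5 would make it singular in $L_{\delta^+}[E,C]\subseteq M$. So $\delta$ is regular. The club $C$ shows that it is not weakly Mahlo. ∎

**Proof of Theorem 1.3.** Use a unary predicate $U$, binary predicates $\varepsilon$ and $B$, and a constant $d$. Let $\varphi$ be the conjunction of the following $\mathcal L(I)$-sentences.

1. $\varepsilon\subseteq U\times U$, $d\in U$, and $\langle U,\varepsilon\rangle$ satisfies $\mathrm{ZFC}^*$, $\sigma(d)$, and “$d$ is the first weakly inaccessible cardinal”.
2. For all ordinals $x\mathrel\varepsilon y$ of $\langle U,\varepsilon\rangle$,
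$$\forall z\,(B(x,z)\to B(y,z))\ \wedge\ \neg Iuv\,B(x,u)\,B(y,v).$$
3. For every cardinal $y$ of $\langle U,\varepsilon\rangle$ and every $x\mathrel\varepsilon y$,
$$\neg Iuv\,(u\mathrel\varepsilon x)\,(v\mathrel\varepsilon y).$$

The second sentence is Lindström's device [11] for obtaining well-orderings.

The sentence $\varphi$ is satisfiable. In a sufficiently large domain, interpret $U$ as $H(\delta_0^{+\omega+2})$ and $d$ as $\delta_0$, and let the sections $B(\alpha,\cdot)$ be increasing sets of size $\aleph_\alpha$.

Consider any model of $\varphi$. By the second sentence, the ordinals of $\langle U,\varepsilon\rangle$ map order-preservingly into the cardinals. So $\langle U,\varepsilon\rangle$ is isomorphic to a transitive model $M$. By the third sentence, $M$ is cardinal-correct. By Theorem 4.2, the interpretation of $d$ in $M$ is weakly inaccessible in $V$. Since $M$ contains its cardinal successor, $|M|>\delta_0$.

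Thus every model of $\varphi$ has size greater than $\delta_0$, and $\ell_I>\delta_0$. ∎

**Corollary 4.3.** *Assume that there is no inner model with a Woodin cardinal.*

1. *The class of weakly inaccessible cardinals which are not weakly Mahlo is $\Sigma_1$-definable from the predicate “$x$ is a cardinal”.*
2. *If $W$ is an inner model of* ZFC *with the same cardinals as $V$, then every regular cardinal of $W$ which is singular in $V$ is weakly Mahlo in $W$.*

**Proof.** (1): Condition (b) of Theorem 4.2 has this form.

(2): Such a cardinal $\delta$ is weakly inaccessible in $W$. Suppose it is not weakly Mahlo there. Apply (a) ⇒ (b) of Theorem 4.2 in $W$. The resulting model is cardinal-correct in $V$. So (b) ⇒ (a), applied in $V$, shows that $\delta$ is regular, a contradiction. ∎

For generic extensions it is enough to preserve $\delta$ itself. The singularization of an inaccessible cardinal carrying a club of singular cardinals is among the questions raised by Gitik, Hayut and Karagila [8]. Lower bounds in terms of Mitchell order for related situations are proved there and by Benhamou, Gitik and Hayut [3].

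**Theorem 4.4.** *Suppose that $\delta$ is regular and not weakly Mahlo, and that $\delta$ is a singular cardinal in a set-generic extension $V[G]$. Then there is an inner model with a Woodin cardinal.*

**Proof.** Suppose not, and let $E$ be the extender sequence of $K=K^{V[G]}$. The cardinal $\delta$ is weakly inaccessible in $V$. So there is a club $C\subseteq\delta$ in $V$ consisting of singular cardinals of $V$.

In $V[G]$ we have $\delta^{+K}=\delta^+$, and $\delta$ is regular in $L_{\delta^+}[E,C]\subseteq V$. Apply Proposition 2.4 in $V[G]$ to a sufficiently long initial segment of $K$. It gives a limit point $c<\delta$ of $C$ which is regular in $L_{c^{+K}}[E,C\cap c]$. This contradicts Theorem 2.5, applied in $V$ to $c$ and $C\cap c$. ∎

Prikry forcing shows that the restriction to cardinals which are not weakly Mahlo cannot be dropped.

We have not determined the exact consistency strength of $\ell_I<\delta_0$. By Theorems 1.1 and 1.3, it lies between a Woodin cardinal and a supercompact cardinal.

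**Problem 4.5.** *Does $\ell_I<\delta_0$ imply Projective Determinacy?*
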